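\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\newcommand{\F}{\mathbb{F}_2}

\title{Factorization of Clifford operations on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the factorization of Clifford operations on a line of $n$ qubits into layers of disjoint nearest-neighbor CNOT gates, with single-qubit gates not counted. We prove that $5n-3$ layers always suffice, and that $\frac{19}{4}n+O(n^{2/3})$ layers do as well. The best previous bound was $7n-4$. The second bound is asymptotically smaller even than the bound $5n$ of Kutin, Moulton and Smithline for the subgroup of linear reversible operations. For banded Clifford operations we obtain a corresponding bound in terms of the bandwidth alone.
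\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}

The running time of a quantum circuit is governed by its number of layers of two-qubit gates, and on many devices such gates act only on neighboring qubits. The basic case is a line, and a standard problem is to find how many layers a Clifford operation can require there. In \cite{KMS} Kutin, Moulton and Smithline show that $5n$ layers suffice for the subgroup of linear reversible operations on $n$ qubits. With the normal form of \cite{AG} this gives $25n$ for all Clifford operations. That bound was lowered to $14n-4$ by Maslov and Roetteler \cite{MR}, to $9n$ by Bravyi and Maslov \cite{BM}, and to $7n-4$ by Maslov and Yang \cite{MY}. Recently Maslov \cite{Maslov} reached $4n$ on even cycles. He also shows that the optimal building block of his construction does not exist on a line, for which he lists $7n-4$ as the best known bound. In this paper we show that on a line the whole Clifford group needs fewer than $5n$ layers.

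Let $V=V_1\oplus\cdots\oplus V_n$, where $V_p=\F^2$ has coordinates $(\xi_p,\zeta_p)$, and let $\omega(u,u')=\sum_p(\xi_p\zeta'_p+\zeta_p\xi'_p)$. Up to single-qubit Pauli gates and a global phase, a \textbf{Clifford operation} is an element of the symplectic group $\Sp(V)$; see \cite{AG}. It is \textbf{local} if it preserves every $V_p$. A \textbf{gate on the edge $e$} acts on $V_e\oplus V_{e+1}$, and is either local or a single CNOT preceded and followed by local maps. A \textbf{layer} is a product of gates on mutually nonadjacent edges. The \textbf{depth} of $g$ is the least number of layers in a factorization of $g$ into layers and local maps. There are no ancillas, and the order of the output qubits is prescribed. This is the measure used in \cite{MR,BM,MY,Maslov}.

\begin{theorem}\label{main}
Every Clifford operation on a line of $n\geq 2$ qubits has depth
\begin{itemize}
\item[(a)] at most $5n-3$, and
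\item[(b)] at most $\frac{19}{4}n+O(n^{2/3})$.
\end{itemize}
\end{theorem}

Part (a) improves on $7n-4$ for every $n\geq2$, while (b) is better than (a) only for very large $n$. A linear reversible operation $|x\rangle\mapsto|Mx\rangle$, $M\in\GL_n(\F)$, is a Clifford operation, so (b) has the following consequence.

\begin{cor}\label{linear}
When single-qubit gates are allowed, every linear reversible operation on a line has depth at most $(\frac{19}{4}+o(1))n$. In particular the constant $5$ of \cite{KMS} is not optimal in this model.
\end{cor}

We do not improve \cite{KMS} for circuits made of CNOT gates alone, and we do not determine the optimal constant, which lies between $2$ and $\frac{19}{4}$. In Section \ref{section:banded} we treat banded Clifford operations.

Our circuits resemble the hook wiring diagrams that Panova \cite{Panova} introduced to factor banded permutations into bandwidth 1 permutations. She performs simultaneously all the crossings on one diagonal of the diagram. Our schedule is similar, with gates in place of the crossings. Programming a fixed CNOT circuit by inserting phase gates is an idea of \cite{MR,MY}. Using four such circuits, through a four-stage decomposition attributed to Nemirovsky et al.\ (cf.\ \cite{NPBS}), is the method of \cite{Maslov}. The new point in Section \ref{section:hooks} is that on a line the four circuits can be triangles that interlock. They leave two corners of the circuit empty, and in Section \ref{section:corners} we use these corners to split off an eighth of the qubits.

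\section{Hook circuits}\label{section:hooks}

Products act from right to left. Suppose that the gates of a circuit are given integer times which strictly increase along every qubit. Gates with equal times then form a layer, and sorting by time does not change the product. The depth is thus at most the number of times used. Local maps may be inserted anywhere and need no time.

In the hook diagram of a permutation $\pi$, an inversion $i<j$, $\pi_i>\pi_j$, is a crossing at the point $(r,c)=(i,\pi_j)$, and it is performed at time $c-r$; see \cite{Panova}. The crossings on one arm of a hook involve a single wire moving in one direction. We will build all our circuits from sweeps, which resemble such arms.

A \textbf{leftward sweep} on $[a,b]$ consists of one gate on each of the edges $b-1,\ldots,a$, in this order. It has \textbf{label $t$} if the gate on the edge $e$ has time $t-e$. A \textbf{rightward sweep} on $[a,b]$ uses the edges $a,\ldots,b-1$ in this order, and has label $t$ if the gate on $e$ has time $t+e$. The qubit $p$ is used only at the times
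\begin{equation}\label{eq:sweep}
t-p,\ t-p+1\quad\text{(leftward)},\qquad t+p-1,\ t+p\quad\text{(rightward)}.
\end{equation}
Hence any sequence of sweeps in the same direction with labels $t,t+2,t+4,\ldots$ is correctly scheduled.

A \textbf{leftward triangle} on $[a,b]$ with label $t$ consists of leftward sweeps on $[a,b]$, $[a+1,b],\ldots,[b-1,b]$ with labels $t,t+2,\ldots$. This is the hook diagram of the reversal, read by columns. Indeed, for the reversal of $[1,n]$ the crossing $(r,c)$ is on the edge $e=r+c-1$ and has time $c-r=2c-1-e$. A \textbf{rightward triangle} consists of rightward sweeps on $[a,b],[a,b-1],\ldots,[a,a+1]$ with labels $t,t+2,\ldots$. The last sweep that contains the qubit $p$ meets it in only one gate, so by \eqref{eq:sweep} a triangle uses $p$ only at times in
\begin{equation}\label{eq:triangle}
[\,t-p,\ t-2a+p\,]\quad\text{(leftward)},\qquad [\,t+p-1,\ t+2b-p-1\,]\quad\text{(rightward)}.
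\end{equation}

We now find what a triangle on $k$ qubits can compute. Write vectors as columns $(\xi,\zeta)$. For $M\in\GL_k(\F)$ and a symmetric matrix $S$ put
$$C(M)=\begin{pmatrix}M&0\\0&M^{-T}\end{pmatrix},\qquad Z(S)=\begin{pmatrix}I&0\\S&I\end{pmatrix},\qquad X(S)=\begin{pmatrix}I&S\\0&I\end{pmatrix}.$$
A circuit of CNOT gates which acts on $\xi$ by $M$ equals $C(M)$. The map $Z(S)$ is local when $S$ is diagonal, and
\begin{equation}\label{eq:commute}
Z(S)C(M)=C(M)Z(M^TSM),\qquad X(S)C(M)=C(M)X(M^{-1}SM^{-T}).
\end{equation}
The \textbf{difference sweep} is the rightward sweep with gates $\xi_e\leftarrow\xi_e+\xi_{e+1}$. The \textbf{sum sweep} is the rightward sweep with gates $\xi_{e+1}\leftarrow\xi_{e+1}+\xi_e$.

\begin{lemma}\label{program}
For each $k$ and each direction there is a matrix $M$ such that, for every symmetric $S$, some triangle on $k$ qubits in that direction computes $C(M)Z(S)$. The same holds with $X$ in place of $Z$.
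\end{lemma}

\begin{proof}
We treat rightward triangles and $Z$ by induction on $k$. For $k=1$ the map $Z(S)$ is local. Let $k>1$ and let $C(D)$ be the difference sweep on $[1,k]$. It sends the all-ones vector $\mathbf 1$ to $D\mathbf 1=(0,\ldots,0,1)^T$. Let $\Delta$ be the diagonal matrix with $\Delta\mathbf 1=S\mathbf 1$. The symmetric matrix $S'=D^{-T}(S+\Delta)D^{-1}$ annihilates $D\mathbf 1$, so its last row and column vanish. By \eqref{eq:commute},
$$C(D)Z(S)=Z(S')\,C(D)\,Z(\Delta).$$
Apply the local map $Z(\Delta)$, then the difference sweep, and then a triangle on $[1,k-1]$ computing $C(M')Z(S')$, where $M'$ does not depend on $S'$. The result is $C(M'D)Z(S)$, as required.

Reflecting the line gives leftward triangles. Conjugating by the local map that exchanges $\xi$ and $\zeta$ turns $C(M)Z(S)$ into $C(M^{-T})X(S)$.
\end{proof}

We will use the theorem of Frobenius that every square matrix $N$ over any field is a product of two symmetric matrices. In the form given in \cite{TZ}, there is an invertible symmetric $S$ with $SN=N^TS$, and then $N=S^{-1}(SN)$. The second half of the next proof is the known four-stage decomposition, which we include for completeness.

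\begin{lemma}\label{four}
Let $h$ be a Clifford operation on $k$ qubits and let $K\in\GL_k(\F)$. There are leftward triangles $T_1,T_3$ and rightward triangles $T_2,T_4$ with
$$h=T_4\,T_3\,T_2\,C(K)\,T_1.$$
\end{lemma}

\begin{proof}
By Lemma \ref{program} we may take
$$T_1=C(M_1)Z(S_1)\lambda,\quad T_2=C(M_2)X(S_2),\quad T_3=C(M_3)Z(S_3),\quad T_4=C(M_4)X(S_4),$$
where the $M_i$ are fixed, the $S_i$ are arbitrary symmetric matrices, and $\lambda$ is an arbitrary local map. Move all the factors $C(\cdot)$ to the left by \eqref{eq:commute}. This changes each $S_i$ by a fixed congruence and produces a fixed factor $C(M)$ in front. So it is enough to show that every symplectic matrix $h'$ has the form
\begin{equation}\label{eq:stages}
h'=X(S_4)Z(S_3)X(S_2)Z(S_1)\lambda .
\end{equation}

The last $k$ rows of $h'$ span a $k$-dimensional subspace $L$ on which $\omega$ vanishes. Let $L'$ be its projection to the coordinates $\zeta$, and choose $J\subset[1,k]$ so that restriction to $J$ is a bijection $L'\to\F^J$. Suppose $(\xi,\zeta)\in L$ has $\zeta=0$ on $J$ and $\xi=0$ outside $J$. Then $\zeta=0$, so $\xi$ is orthogonal to $L'$, and hence $\xi=0$. Therefore, if $\lambda=\lambda^{-1}$ exchanges $\xi_p$ and $\zeta_p$ for $p\notin J$, the lower right block $N$ of $h'\lambda$ is invertible.

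Any symplectic matrix with invertible lower right block $N$ and off-diagonal blocks $N_{12},N_{21}$ equals $X(N_{12}N^{-1})\,C(N^{-T})\,Z(N^{-1}N_{21})$, the two arguments being symmetric by the symplectic relations. Thus two symplectic matrices with the same invertible block $N$ differ by a factor $X(\cdot)$ on the left and a factor $Z(\cdot)$ on the right. Write $N+I=S_3S_2$ with $S_2,S_3$ symmetric. The lower right block of $Z(S_3)X(S_2)$ is $I+S_3S_2=N$, and \eqref{eq:stages} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Apply Lemma \ref{four} on $[1,n]$ with $K=I$, and give $T_1,T_2,T_3,T_4$ the labels $n,n,3n,3n$. By \eqref{eq:triangle} they use the qubit $p$ at times in
\begin{gather*}
[n-p,\ n+p-2],\qquad [n+p-1,\ 3n-p-1],\\
[3n-p,\ 3n+p-2],\qquad [3n+p-1,\ 5n-p-1],
\end{gather*}
respectively. These intervals follow one another, so the schedule is correct. Each gate involves a qubit $p\leq n-1$ and a qubit $p\geq 2$, so its time lies in $[1,5n-3]$.
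\end{proof}

\section{Filling the corners}\label{section:corners}

The four triangles form a parallelogram. Nothing happens near the left end of the line during the first $n$ steps, or near the right end during the last $n$ steps. Each empty corner has room for about $n/2$ sweeps, the $i$th of which may extend over $2i$ qubits, and four sweeps are enough to isolate one qubit. We will isolate $m\approx n/8$ qubits in one corner, carry them across the line, and release them in the other corner. The triangles then act on only $n-m$ qubits.

Write $V_{[a,b]}=V_a\oplus\cdots\oplus V_b$ and $E_k=V_{[1,k]}$, with $E_k=V$ for $k\geq n$. A \textbf{hyperbolic basis} of a subspace is a basis of pairs $(x_j,y_j)$ such that $\omega(x_j,y_j)=1$ and different pairs are orthogonal. The \textbf{radical} of a subspace $W$ is $\rad W=W\cap W^\perp$, and its \textbf{rank} is $\dim W-\dim\rad W$. We call $W$ nondegenerate if $\rad W=0$.

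The first lemma is the usual symplectic Gaussian elimination, arranged in sweeps.

\begin{lemma}\label{extract}
Suppose that $A\subset V$ has a hyperbolic basis with $x_j,y_j\in E_{8j+\delta}$ for $j=1,\ldots,m$, where $\delta\geq0$ is an integer. Then there is a circuit $G$ with $G(A)=E_m$ which uses the qubit $p$ only at times in
$$[\,-\delta-7,\ \ 8\min(p,m)-p-1\,].$$
\end{lemma}

\begin{proof}
For nonzero $\sigma\in V_e$ and $\tau\in V_{e+1}$ the map
$$\Lambda(\sigma,\tau):u\mapsto u+\omega(u,\sigma)\tau+\omega(u,\tau)\sigma$$
is a CNOT conjugated by local maps, so it is a gate. Write $u_p$ for the component of $u$ in $V_p$.

Any nonzero $u\in V_{[a,b]}$ can be moved into $V_a$ by two leftward sweeps on $[a,b]$. In the first sweep, whenever $u_{e+1}\neq0$ and $u_e=0$, apply $\Lambda(\sigma,\tau)$ with $\omega(u_{e+1},\tau)=1$. This adds $\sigma$ to $u$, so after the sweep the support of $u$ is an interval $[a,c]$. In the second sweep, for $e=c-1,\ldots,a$, apply $\Lambda(\sigma,u_{e+1})$ with $\omega(u_e,\sigma)=1$. This erases $u_{e+1}$ and changes nothing else in $u$. All other gates are trivial.

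Put $k_j=\min(n,8j+\delta)$. We map the $j$th pair onto $V_j$ by four sweeps inside $[j,k_j]$, for $j=1,\ldots,m$ in turn. The earlier sweeps preserve $E_{k_j}$, and they have mapped the earlier pairs onto $E_{j-1}$. So the current image $(x,y)$ of the $j$th pair lies in $V_{[j,k_j]}$. Two sweeps move $x$ into $V_j$. If $y$ now has a nonzero part in $V_{[j+1,k_j]}$, two sweeps on $[j+1,k_j]$ turn that part into some $\tau\in V_{j+1}$. Since $\omega(x,y)=1$, the gate $\Lambda(x,\tau)$ erases $\tau$ from $y$ and fixes $x$. We append it to the fourth sweep. The later sweeps do not touch $V_j$.

Give the $4m$ sweeps the labels $0,2,\ldots,8m-2$. Those of the $j$th pair have labels from $8j-8$ to $8j-2$, so their gates have times at least $8j-8-(k_j-1)\geq-\delta-7$. The qubit $p$ is used only by the pairs $j\leq\min(p,m)$, and \eqref{eq:sweep} gives the upper bound.
\end{proof}

Next we need one subspace that is evenly spread with respect to both the input and the output of $g$. For permutations this is the halving step behind Bene\v{s} networks \cite{Benes}. In our setting the subspace and its initial parts must also be almost nondegenerate, and this is the main difficulty.

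\begin{lemma}\label{spread}
For every $g\in\Sp(V)$, $n\geq2$, there are integers $m,\delta\geq0$ with
$$n/8-O(n^{2/3})\leq m\leq n/8,\qquad \delta=O(n^{2/3}),$$
and a nondegenerate subspace $A$ of dimension $2m$ with the following properties. The space $A$ has a hyperbolic basis whose $j$th pair is supported on the first $8j+\delta$ qubits. The space $g(A)$ has a hyperbolic basis whose $j$th pair is supported on the last $8j+\delta$ qubits. The implied constants are absolute.
\end{lemma}

\begin{proof}
Let $F_k=g^{-1}(V_{[n-k+1,n]})$. Both $E_k$ and $F_k$ are nondegenerate of dimension $2k$. Put $N=\lceil n^{1/3}\rceil\geq2$ and $b=\lceil n/N\rceil$, and call the numbers $\min(ib,n)$, $1\leq i\leq N$, checkpoints. Let $\mathcal W$ be the family of the at most $2N$ spaces $E_k,F_k$ with $k$ a checkpoint.

Any two chains of subspaces have a common adapted basis. Group the vectors of such a basis according to the first checkpoint at which they enter each chain. We get a decomposition $V=\bigoplus_\alpha U_\alpha$ into at most $N^2$ parts, such that every $W\in\mathcal W$ is a sum of parts. Let $d_\alpha=\dim U_\alpha$. Choose independently and uniformly at random subspaces $B_\alpha\subset U_\alpha$ of dimension $\lfloor d_\alpha/8\rfloor$, and let $B=\bigoplus_\alpha B_\alpha$.

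Fix $W=\bigoplus_{\alpha\in I}U_\alpha$ in $\mathcal W$, so that $B\cap W=\bigoplus_{\alpha\in I}B_\alpha$. We claim that
\begin{equation}\label{eq:moment}
\mathbb E\,\#\rad(B\cap W)\leq 8^{N^2}.
\end{equation}
For $x\in W$ let $x_\alpha$ be its component in $U_\alpha$, and let $f_\alpha$ be the restriction of $\omega(x,\cdot)$ to $U_\alpha$. Then $x\in\rad(B\cap W)$ if and only if
$$x_\alpha\in B_\alpha\subset\ker f_\alpha\qquad\text{for all }\alpha\in I,$$
and these events are independent.

Consider one of them, with $d=d_\alpha$ and $r=\lfloor d/8\rfloor$. A fixed nonzero vector lies in $B_\alpha$ with probability $(2^r-1)/(2^d-1)\leq2^{r-d}$. A fixed nonzero functional vanishes on $B_\alpha$ with probability $(2^{d-r}-1)/(2^d-1)\leq2^{-r}$. If both $x_\alpha$ and $f_\alpha$ are nonzero, the event is impossible unless $r\geq1$ and $f_\alpha(x_\alpha)=0$. In that case, given $x_\alpha\in B_\alpha$, the quotient $B_\alpha/\langle x_\alpha\rangle$ is a uniform subspace of dimension $r-1$ in $U_\alpha/\langle x_\alpha\rangle$. So the event has probability at most $2^{r-d}\,2^{1-r}$. Since $d/8-1<r\leq d/8$, in every case the probability is at most
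$$4\,\phi_\alpha(x_\alpha)^{7/8}\,\phi_\alpha(f_\alpha)^{1/8},$$
where $\phi_\alpha$ equals $1$ at zero and $2^{-d_\alpha}$ elsewhere.

The sum of $\phi_\alpha$ over $U_\alpha$, or over its dual $U_\alpha^*$, is less than $2$. The map $x\mapsto(x_\alpha)$ is a bijection from $W$ to $\prod_{\alpha\in I}U_\alpha$. As $W$ is nondegenerate, $x\mapsto(f_\alpha)$ is a bijection from $W$ to $\prod_{\alpha\in I}U_\alpha^*$. By H\"older's inequality the left side of \eqref{eq:moment} is at most
$$4^{\#I}\Big(\sum_{x\in W}\prod_{\alpha\in I}\phi_\alpha(x_\alpha)\Big)^{7/8}\Big(\sum_{x\in W}\prod_{\alpha\in I}\phi_\alpha(f_\alpha)\Big)^{1/8}\leq 4^{\#I}2^{\#I},$$
which proves the claim.

By Markov's inequality, with probability at least $1/2$ every $W\in\mathcal W$ satisfies $\#\rad(B\cap W)\leq4N\cdot8^{N^2}$, and hence $\dim\rad(B\cap W)\leq4N^2$. Fix such a $B$. If $W\in\mathcal W$ has dimension $2k$, then $\dim(B\cap W)\geq k/4-N^2$, so $B\cap W$ has rank at least $k/4-5N^2$.

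Let $A$ be a complement of $\rad B$ in $B$. It is nondegenerate. Taking $W=V$ we see that its dimension $2m$ satisfies $n/4-5N^2\leq2m\leq n/4$, and that its codimension in $B$ is at most $4N^2$. Passing to a subspace of codimension $c$ lowers the rank by at most $2c$. Hence for every checkpoint $k$,
\begin{equation}\label{eq:rank}
A\cap E_k\ \text{ and }\ A\cap F_k\ \text{ have rank at least }\ k/4-13N^2.
\end{equation}

A nondegenerate subspace of a space of rank $2s$ splits off as an orthogonal summand, so any hyperbolic basis of it extends to $s$ pairs in that space. Build a hyperbolic basis of $A$ by making such extensions in $A\cap E_k$, for the checkpoints $k$ in increasing order. By \eqref{eq:rank} the $j$th pair lies in $E_k$ for the first checkpoint $k\geq8j+52N^2$, if there is one. In all cases it lies in $E_{8j+\delta}$, where $\delta=52N^2+b$. The same construction with $F_k$ gives a second basis of $A$, and its image under $g$ is the required basis of $g(A)$.
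\end{proof}

It remains to carry the isolated qubits across the line. The permutation to be imitated is the exchange of two blocks, whose hook diagram is a rectangle. Swapping would cost three gates per crossing. We are free to change the basis inside each block, and then two gates are enough, as in the reversal circuit of \cite{KMS}.

\begin{lemma}\label{carry}
Let $0<m<n$. There is a product $R$ of $2m+1$ rightward sweeps which maps $E_m$ onto $V_{[n-m+1,n]}$, and maps $V_{[m+1,n]}$ onto $E_{n-m}$ by a map of the form $C(K)$.
\end{lemma}

\begin{proof}
We use only CNOT gates and follow their action on $\xi$. A difference sweep on $[1,r]$ followed by a sum sweep on $[1,r]$ acts as
$$(c_1,\ldots,c_r)\mapsto(c_2+c_1,\ \ldots,\ c_r+c_1,\ c_1).$$
Begin with a sum sweep on $[1,n]$, which produces $z_p=\xi_1+\cdots+\xi_p$ at the position $p$. Then apply the double sweep for $r=n,n-1,\ldots,n-m+1$. By induction, after $i$ double sweeps the line holds
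$$(z_{i+1}+z_i,\ \ldots,\ z_n+z_i,\ \xi_i,\ \ldots,\ \xi_1).$$
For $i=m$ the first $n-m$ entries depend only on $\xi_{m+1},\ldots,\xi_n$, and the last $m$ only on $\xi_1,\ldots,\xi_m$. So $R=C(M)$ with $M$ block antidiagonal, and $M^{-T}$ has the same shape.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $n$ is large. Take $A,m,\delta$ from Lemma \ref{spread} and put $k=n-m$. Lemma \ref{extract} gives a circuit $G$ with $G(A)=E_m$. Its mirror image gives a circuit $G'$ with $G'g(A)=V_{[k+1,n]}$. Then $h=G'gG^{-1}$ maps $E_m$ onto $V_{[k+1,n]}$. Being symplectic, it maps the orthogonal complement $V_{[m+1,n]}$ onto $E_k$.

Let $R$ and $K$ be as in Lemma \ref{carry}. Apply Lemma \ref{four} to $K$ and to the restriction of $h$ to $V_{[m+1,n]}$. We get a triangle $T_1$ on $[m+1,n]$ and triangles $T_2,T_3,T_4$ on $[1,k]$ such that $T_4T_3T_2RT_1$ agrees with $h$ on $V_{[m+1,n]}$. On $E_m$ the two maps differ by a Clifford operation $P$ on the qubits $[k+1,n]$, which has depth at most $5m$ by part (a). Thus
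$$g=(G')^{-1}\,P\,T_4\,T_3\,T_2\,R\,T_1\,G.$$

We now schedule this product. The sweeps of $R$ get labels increasing by $2$. For $(G')^{-1}$ we run $G'$ backwards, replacing each time $s$ by $\theta-s$, where $\theta=5n-2m+1$. Put $q=n+1-p$. By \eqref{eq:sweep}, \eqref{eq:triangle} and Lemma \ref{extract}, each factor uses the qubit $p$ only within the following limits.
$$
\begin{array}{c|c|c|c|c}
\text{factor}&\text{qubits}&\text{first label}&\text{earliest time}&\text{latest time}\\ \hline
G&[1,n]&0&-\delta-7&8\min(p,m)-p-1\\
T_1&[m+1,n]&n&n-p&n-2m-2+p\\
R&[1,n]&n-2m+1&n-2m+p&n+2m+1+p\\
T_2&[1,k]&n+2m+3&n+2m+2+p&3n+2-p\\
T_3&[1,k]&3n+3&3n+3-p&3n+1+p\\
T_4&[1,k]&3n+3&3n+2+p&5n-2m+2-p\\
P&[k+1,n]&&2n+2m+2&2n+7m+1\\
(G')^{-1}&[1,n]&&\theta+1+q-8\min(q,m)&\theta+\delta+7
\end{array}
$$
We check that on every qubit each factor ends before the next one starts, using $8m\leq n$.
\begin{itemize}
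\item For $p>m$, $G$ is followed by $T_1$, and $8m-p-1<n-p$.
\item For $p\leq m$, $G$ is followed by $R$, and $7p-1<n-2m+p$.
\item The transitions from $T_1$ to $R$, from $R$ to $T_2$ or $P$, from $T_2$ to $T_3$ and from $T_3$ to $T_4$ are immediate from the table.
\item For $p\leq k$, $T_4$ is followed by $(G')^{-1}$, which starts no earlier than $\theta+1+q-8m\geq5n-2m+3-p$.
\item For $p>k$, $P$ is followed by $(G')^{-1}$, which starts no earlier than $\theta+1-7m>2n+7m+1$.
\end{itemize}
So the schedule is correct, and all times lie in $[-\delta-7,\ \theta+\delta+7]$. The depth of $g$ is at most
$$5n-2m+2\delta+16=\tfrac{19}{4}n+O(n^{2/3}).\qedhere$$
\end{proof}

Both proofs give algorithms. The symmetric factors in Lemma \ref{four} can be read off from the rational canonical form, and the other steps of part (a) are Gaussian elimination, so that circuit is found in deterministic polynomial time. In part (b) we repeat the random choice of $B$ until all the radicals are small, which takes at most two trials on average.

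For comparison, the cut argument of \cite{KMS} gives a lower bound. Consider the dimension of the projection of $g(E_e)$ to $V_{[e+1,n]}$. A gate on the edge $e$ changes it by at most $1$, and other gates do not change it. For the reversal of the qubits it equals $2\min(e,n-e)$. Adding over the two edges at a middle qubit shows that the reversal has depth at least $2n-2$ for $n\geq3$.

\section{Banded Clifford operations}\label{section:banded}

We say that $g\in\Sp(V)$ has \textbf{bandwidth $w$} if $g(V_p)\subset\bigoplus_{|q-p|\leq w}V_q$ for all $p$. Since $\omega(gu,u')=\omega(u,g^{-1}u')$, the inverse of $g$ has bandwidth $w$ too. As for the permutations in \cite{Panova}, the depth of such an operation is bounded in terms of $w$ alone. The reduction is the standard factorization into two block diagonal matrices; see Strang \cite{Strang}.

Let $c<n$ be a positive multiple of $2w$. Then $E_{c-w}\subset g(E_c)\subset E_{c+w}$, so $g(E_c)=E_{c-w}\oplus A_c$, where $A_c$ is a nondegenerate subspace of dimension $2w$ supported on the qubits in $[c-w+1,c+w]$. Choose a Clifford operation on these qubits that maps $A_c$ onto $V_{[c-w+1,c]}$. The intervals for different $c$ are disjoint, and the product $h$ of the chosen operations satisfies $hg(E_c)=E_c$ for every such $c$. Being symplectic, $hg$ is therefore block diagonal. So $g=h^{-1}(hg)$ is a product of two block diagonal operations, each with blocks of at most $2w$ consecutive qubits. Applying Theorem \ref{main} to all the blocks of each factor in parallel, we obtain the following.

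\begin{theorem}\label{banded}
A Clifford operation of bandwidth $w\geq1$ on a line of any length has depth at most $20w-6$, and at most $19w+O(w^{2/3})$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AG} S.~Aaronson and D.~Gottesman, \emph{Improved simulation of stabilizer circuits}, Phys. Rev. A \textbf{70} (2004), 052328.

\bibitem{Benes} V.~E.~Bene\v{s}, \emph{Mathematical theory of connecting networks and telephone traffic}, Academic Press, 1965.

\bibitem{BM} S.~Bravyi and D.~Maslov, \emph{Hadamard-free circuits expose the structure of the Clifford group}, IEEE Trans. Inform. Theory \textbf{67} (2021), 4546--4563.

\bibitem{KMS} S.~A.~Kutin, D.~P.~Moulton and L.~M.~Smithline, \emph{Computation at a distance}, Chicago J. Theoret. Comput. Sci. (2007).

\bibitem{Maslov} D.~Maslov, \emph{Shallow Clifford circuits on square lattices}, arXiv:2611.19671 (2026).

\bibitem{MR} D.~Maslov and M.~Roetteler, \emph{Shorter stabilizer circuits via Bruhat decomposition and quantum circuit transformations}, IEEE Trans. Inform. Theory \textbf{64} (2018), 4729--4738.

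\bibitem{MY} D.~Maslov and W.~Yang, \emph{CNOT circuits need little help to implement arbitrary Hadamard-free Clifford transformations they generate}, npj Quantum Inf. \textbf{9} (2023); arXiv:2210.16195.

\bibitem{NPBS} J.~Nemirovsky, L.~Peleg, A.~Ben Kish and Y.~Shapira, \emph{Reduced constant-cost implementations of Clifford operations using global interactions}, arXiv:2510.13761.

\bibitem{Panova} G.~Panova, \emph{Factorization of banded permutations}, Proc. Amer. Math. Soc. \textbf{140} (2012); arXiv:1007.1760.

\bibitem{Strang} G.~Strang, \emph{Fast transforms: banded matrices with banded inverses}, Proc. Natl. Acad. Sci. USA \textbf{107} (2010), 12413--12416.

\bibitem{TZ} O.~Taussky and H.~Zassenhaus, \emph{On the similarity transformation between a matrix and its transpose}, Pacific J. Math. \textbf{9} (1959), 893--896.

\end{thebibliography}

\end{document}
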